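\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\thetagraph}{\mathsf{\Theta}}
\newcommand{\starat}{\mathsf{S}}
\newcommand{\move}[2]{\xrightarrow{\,#1\to #2\,}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The stable topological complexity of graph braid groups]{An elementary proof of the stabilization of the topological complexity of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Knudsen and Jankiewicz--Schreve that the (sequential) topological complexity of the unordered configuration spaces of a graph is eventually maximal. The argument consists of watching the particle nearest to a vertex and counting letters in two reduced words. It also improves the stable range, dividing the contribution of the trivalent vertices by the number of stops in the motion planning problem.
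\end{abstract}

\maketitle

\section{Introduction}

Steering $k$ indistinguishable particles through a graph $\graf$ without collisions amounts to choosing paths in the unordered configuration space $B_k(\graf)$. The difficulty of making this choice continuously is quantified by the topological complexity $\TC=\TC_2$ of Farber \cite{Farber03} and, for itineraries with $r$ stops, by its sequential version $\TC_r$ \cite{Rudyak}. Let $m(\graf)$ be the number of essential vertices of $\graf$, meaning those of valence at least $3$, and $m_3(\graf)$ the number of trivalent ones.

For labeled particles, Farber conjectured that the complexity takes its largest possible value $2m(\graf)$ once $k\geq 2m(\graf)\geq4$ \cite{Farber05}, and Knudsen proved him right \cite{Knudsen22}. Unlabeled particles can take longer to reach this value. Knudsen showed that $\TC_r(B_k(\graf))=rm(\graf)$ for $k\geq 2m(\graf)+m_3(\graf)$, assuming that $m(\graf)\geq2$ and that every trivalent vertex separates $\graf$ \cite[Thm.~1.1]{Knudsen23}. Jankiewicz--Schreve, working with $r=2$, removed the separation hypothesis \cite{JS}.

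We give an elementary proof of a statement containing both of these results.

\begin{theorem}\label{thm:stability}
Let $\graf$ be a connected graph with an essential vertex, and let $r\geq1$. Then
\[
\TC_r(B_k(\graf))=r\,m(\graf)\qquad\text{whenever}\qquad k\geq 2m(\graf)+\frac{m_3(\graf)}{r}.
\]
\end{theorem}

The last term cannot be omitted. For the tree shaped like the letter $\mathsf{H}$, the theorem gives $\TC(B_k(\mathsf{H}))=4$ for $k\geq5$, whereas $\TC(B_4(\mathsf{H}))=3$ \cite[\S6]{LRM}.

We deduce the theorem from an estimate that applies outside the stable range as well. It also contains Knudsen's general lower bound \cite[Thm.~1.2]{Knudsen23}, as explained in Remark \ref{rem:recover}.

\begin{theorem}\label{thm:estimate}
Let $\graf$ be a connected graph, let $r,k\geq2$, and let $W_1,\ldots,W_r$ be sets of essential vertices, each of size at most $k/2$. If $W_1\cap\cdots\cap W_r$ contains at most $\sum_{j}(k-2|W_j|)$ trivalent vertices, then
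\[
\TC_r(B_k(\graf))\geq |W_1|+\cdots+|W_r|.
\]
\end{theorem}

The proof runs as follows. Recording the particle nearest to an essential vertex $v$ defines a map from $B_k(\graf)$ to a graph with two vertices. We write down two loops of configurations near $v$ whose images in this graph have no conjugate nontrivial powers. Running such loops at many vertices at once yields $r$ tori in $B_k(\graf)$, and a motion planner restricted to their product needs more open sets than the dimension of that product. The only outside facts used for this lower bound are the cohomology ring of a torus and the description of conjugacy in a free group.

\subsection{Relation to other work}
The plan of building tori from stars and detecting them one vertex at a time is Knudsen's \cite{Knudsen22,Knudsen23}, and tori of this kind go back at least to \'{S}wi\k{a}tkowski \cite{Swiatkowski}. Lemma \ref{lem:tori} is a toric form of the bounds of Grant--Lupton--Oprea \cite{GLO} and Farber--Oprea \cite{FO}, on which both earlier proofs rest. In this form it has a proof of a few lines that does not need asphericity.

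Knudsen detects his tori in configuration spaces with sinks, which requires a family of local graphs, deformation retractions, and a comparison of stabilization maps. Our map $q_v$ is an explicit version of his map to the local graph with a single sink, and it reflects the principle, emphasized in \cite[\S3.1]{Knudsen24}, that only the nearest particle matters at a vertex. We find that this one map suffices at every vertex, separating or not, and that a formula for it replaces the theory of sinks.

Jankiewicz--Schreve \cite{JS} pass to a discretized configuration space, map it to the Salvetti complex of a right-angled Artin group by the local isometry of Crisp--Wiest \cite{CW}, and obtain their loops from the residual torsion-free nilpotence of that group. The idea of handling an arbitrary trivalent vertex by a better choice of loops of three particles is theirs, and the two words we use at a vertex of higher valence appear among their examples. We need none of the cubical geometry or Artin group theory, because a loop of five moves can be distinguished from the standard exchange in a free group.

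The improved range comes from sharing the cost of these three-particle loops among the $r$ tori. To our knowledge it is new for general graphs. For trees, see also \cite{Scheirer,HM}.

\subsection{Future directions}
We leave two questions open.
\begin{itemize}
\item {\bf Sharpness.} For which graphs is the range of Theorem \ref{thm:stability} optimal? Is it so for $3$-connected cubic graphs?
\item {\bf Cycles.} Our tori are supported in stars. How much is gained for small $k$ by also sending particles around cycles?
\end{itemize}

\subsection{Conventions and notation}
Graphs are finite, with self-loops and multiple edges allowed, and $B_k(\graf)$ is the space of $k$-element subsets of $\graf$. It is path connected when $\graf$ is connected. For $r\geq2$, the number $\TC_r(X)$ is the least $n$ such that $X^r$ is covered by $n+1$ open sets, over each of which the map
\[
X^{[0,1]}\to X^r,\qquad \gamma\mapsto\left(\gamma(0),\gamma\left(\tfrac{1}{r-1}\right),\ldots,\gamma(1)\right),
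\]
has a continuous section. We set $\TC_1=\cat$, the reduced Lusternik--Schnirelmann category. All homotopies of loops are free.

We give every edge of $\graf$ length $5$. The closed balls $\starat_v$ of radius $2$ about the essential vertices $v$ are then disjoint stars, and they miss the open middle fifth of every edge. We number the legs of $\starat_v$ from $1$ to the valence $d(v)$ and write $(i,t)$ for the point of the $i$th leg at distance $t$ from $v$.

\section{Motion planning and tori}

This section contains everything we need to know about $\TC_r$.

\begin{definition}
Let $T_1,\ldots,T_r$ be tori, possibly of dimension $0$. Maps $f_j:T_j\to X$ are \emph{independent} if, whenever $\gamma_j$ is a loop in $T_j$ for each $j$ and the $r$ loops $f_j\gamma_j$ are homotopic to one another, every $\gamma_j$ is nullhomotopic.
\end{definition}

\begin{lemma}[cf.\ \cite{GLO,FO}]\label{lem:tori}
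If $r\geq2$ and the maps $f_j:T_j\to X$ are independent, then $\TC_r(X)\geq\sum_j\dim T_j$.
\end{lemma}
\begin{proof}
Let $T=T_1\times\cdots\times T_r$, with projections $p_j$, and suppose that $\TC_r(X)=n$ is finite. A section over an open subset of $X^r$ provides homotopies among the $r$ projections from that subset to $X$. Pulling back along $f_1\times\cdots\times f_r$, we obtain an open cover $U_0,\ldots,U_n$ of $T$ such that the maps $f_1p_1,\ldots,f_rp_r$ are homotopic on each $U_i$.

By independence, every loop in $U_i$ is nullhomotopic in $T$. Hence every class in $H^1(T;\mathbb{Z})$ vanishes on $U_i$ and lifts to $H^1(T,U_i;\mathbb{Z})$. A product of $n+1$ classes of degree $1$ therefore lifts to $H^{n+1}(T,\bigcup_iU_i;\mathbb{Z})=0$. As the product of the $\dim T$ standard generators is nonzero, we have $n\geq\dim T$.
\end{proof}

For the upper bound we quote the same classical results as the earlier proofs. If $\graf$ is connected and $m(\graf)\geq1$, then $B_k(\graf)$ is homotopy equivalent to a cube complex of dimension at most $m(\graf)$ \cite[Thm.~0.1]{Swiatkowski}. Moreover, $\TC_r$ is a homotopy invariant, and $\TC_r(X)\leq r\,\cat(X)\leq r\dim X$ for a connected CW complex $X$ (see \cite{Rudyak,BGRT}). Thus
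\begin{equation}\label{eq:upper}
\TC_r(B_k(\graf))\leq r\,\cat(B_k(\graf))\leq r\,m(\graf).
\end{equation}

\section{Detection maps}

Fix an essential vertex $v$, and let $\thetagraph_v$ be obtained from $\graf$ by collapsing the complement of the open unit ball about $v$ to a point $\infty$. This graph has two vertices, $v$ and $\infty$, joined by the $d(v)$ edges $\{(i,t):0\leq t\leq1\}$.

\begin{construction}
Given $k\geq2$ and $x\in B_k(\graf)$, list the $k$ numbers $\min\{\mathrm{dist}(v,p),1\}$ for $p\in x$ in order as $t_1\leq t_2\leq\cdots\leq t_k$. At most one particle lies at $v$, so $t_2>0$. Define $q_v:B_k(\graf)\to\thetagraph_v$ by
\[
q_v(x)=\begin{cases}
(i,\,t_1/t_2)&\text{if $t_1<t_2$ and the particle nearest to $v$ is $(i,t_1)$,}\\
\infty&\text{if $t_1=t_2$.}
\end{cases}
\]
\end{construction}

\begin{lemma}\label{lem:detection}
The map $q_v$ is continuous. If $x$ has no particle in the open unit ball about $v$, then $q_v(x)=\infty$, and if it has exactly one, then $q_v(x)$ is the position of that particle.
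\end{lemma}
\begin{proof}
The ratio $h=t_1/t_2$ is a continuous function of $x$, and $q_v(x)$ lies at distance $h$ from $v$ and $1-h$ from $\infty$. So $q_v$ is continuous at every point where $h$ is $0$ or $1$. On the open set where $0<h<1$, the nearest particle is unique and interior to a leg, so $i$ is locally constant and $q_v$ is again continuous. In the situations of the second claim we have $t_2=1$.
\end{proof}

\section{Local calculation}

We now describe two loops of configurations in the star $\starat_v$. Call a configuration in $\starat_v$ \emph{parked} if, for each $i$, its part on the $i$th leg is $\varnothing$, $\{(i,2)\}$, or $\{(i,1),(i,2)\}$. A parked configuration is determined by the string $n_1n_2n_3\ldots$ of the numbers of particles on the legs, where omitted entries are zero.

If $i\neq j$, $n_i>0$, and $n_j<2$, the \emph{move} $i\to j$ slides the innermost particle of the $i$th leg through $v$ to the point $(j,2-n_j)$, leaving the others in place. No collision occurs, and the result is parked. Define loops by the following sequences of moves:
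\begin{align*}
\alpha_v&:\ 101\move12 011\move31 110\move23 101,\\
\beta_v&:\ 1001\move12 0101\move41 1100\move24 1001&&\text{if }d(v)\geq4,\\
\beta_v&:\ 201\move12 111\move12 021\move31 120\move21 210\move23 201&&\text{if }d(v)=3.
\end{align*}
The last of these uses three particles, and the others use two. At every moment, at most one particle lies in the open unit ball about $v$.

\begin{lemma}\label{lem:local}
Let $n,n'\in\mathbb{Z}$. If the loops $(q_v\alpha_v)^{n}$ and $(q_v\beta_v)^{n'}$ are homotopic in $\thetagraph_v$, then $n=n'=0$. In particular, no nonzero power of either loop is nullhomotopic.
\end{lemma}
\begin{proof}
Write $a_i$ for the $i$th edge of $\thetagraph_v$, oriented from $\infty$ to $v$. Identifying $v$ with $\infty$ turns $\thetagraph_v$ into a bouquet of circles, so homotopic loops spell conjugate words in the free group on the $a_i$. By Lemma \ref{lem:detection}, the image under $q_v$ of the move $i\to j$ spells $a_ia_j^{-1}$. Thus
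\begin{align*}
q_v\alpha_v&=a_1a_2^{-1}\,a_3a_1^{-1}\,a_2a_3^{-1},\\
q_v\beta_v&=a_1a_2^{-1}\,a_4a_1^{-1}\,a_2a_4^{-1}&&\text{if }d(v)\geq4,\\
q_v\beta_v&=a_1a_2^{-1}\,a_1a_2^{-1}\,a_3a_1^{-1}\,a_2a_1^{-1}\,a_2a_3^{-1}&&\text{if }d(v)=3.
\end{align*}
These words are cyclically reduced, hence so are their powers, and conjugate cyclically reduced words are cyclic permutations of each other \cite[\S1.4]{MKS}. Now count the letters $a_1^{\pm1}$ and subtract the number of letters $a_3^{\pm1}$. The result is $0$ for $(q_v\alpha_v)^n$, and it is $2|n'|$ for $(q_v\beta_v)^{n'}$ in both cases. So $n'=0$, and comparing lengths gives $n=0$.
\end{proof}

\section{The main result}

We assemble the local loops into tori, under the hypotheses of Theorem \ref{thm:estimate}.

\begin{construction}\label{con:tori}
Set $W=W_1\cap\cdots\cap W_r$. By hypothesis, there is a function $c:W\to\{1,\ldots,r\}$ that takes each value $j$ on at most $k-2|W_j|$ trivalent vertices. For $v\in W_j$, put
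\[
\lambda_{j,v}=\begin{cases}
\beta_v&\text{if $v\in W$ and $c(v)=j$,}\\
\alpha_v&\text{otherwise.}
\end{cases}
\]
For fixed $j$, these loops lie in disjoint stars and use at most $k$ particles in total, by the choice of $c$. Place the remaining particles at a fixed set $P_j$ of points in the open middle fifth of an edge, and define
\[
f_j:(S^1)^{W_j}\to B_k(\graf),\qquad f_j\big((s_v)_{v\in W_j}\big)=P_j\cup\bigcup_{v\in W_j}\lambda_{j,v}(s_v).
\]
\end{construction}

\begin{proposition}\label{prop:independent}
The maps $f_1,\ldots,f_r$ are independent.
\end{proposition}

Both theorems follow quickly, so we derive them first.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Combine Proposition \ref{prop:independent} with Lemma \ref{lem:tori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
The upper bound is \eqref{eq:upper}. For $r\geq2$, take every $W_j$ to be the set of all essential vertices. The assumption on $k$ says that $m_3(\graf)\leq r(k-2m(\graf))$, so Theorem \ref{thm:estimate} gives the lower bound. For $r=1$, the assumption on $k$ is stronger than the one for $r=2$, so $2m(\graf)=\TC_2(B_k(\graf))\leq2\,\cat(B_k(\graf))$ by \eqref{eq:upper}.
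\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:independent}]
Let $\gamma_j$ be loops in $(S^1)^{W_j}$ such that the $f_j\gamma_j$ are all homotopic, and fix an essential vertex $v$. Then the loops $q_vf_j\gamma_j$ are all homotopic in $\thetagraph_v$. By Lemma \ref{lem:detection}, the map $q_vf_j$ is constant if $v\notin W_j$, and it is the projection to the $v$th circle followed by $q_v\lambda_{j,v}$ if $v\in W_j$. In the latter case,
\[
q_vf_j\gamma_j\simeq(q_v\lambda_{j,v})^{n_{j,v}},
\]
where $n_{j,v}$ is the degree of the $v$th coordinate of $\gamma_j$.

If $v\notin W$, then one of our $r$ loops is constant, so all are nullhomotopic. If $v\in W$, then the loop with index $c(v)$ is a power of $q_v\beta_v$, while the other $r-1\geq1$ loops are powers of $q_v\alpha_v$. In either case, Lemma \ref{lem:local} shows that $n_{j,v}=0$ for every $j$ with $v\in W_j$. Since $v$ was arbitrary, every coordinate of every $\gamma_j$ has degree $0$, so every $\gamma_j$ is nullhomotopic.
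\end{proof}

\begin{remark}\label{rem:recover}
Choose disjoint sets $C_0$, $C_1$, $C_2$ of sizes $c_0$, $c_1$, $c_2$, the first consisting of vertices of valence at least $4$ and the other two of trivalent vertices, and let $k\geq2(c_0+c_2)+3c_1$. Take $W_1=C_0\cup C_1\cup C_2$ and $W_2=C_0\cup C_1$, and for $j>2$ let $W_j$ be any set of $\min\{\lfloor k/2\rfloor,m(\graf)\}$ essential vertices. The intersection contains at most $c_1\leq k-2|W_2|$ trivalent vertices, so Theorem \ref{thm:estimate} gives, for $r\geq2$,
\[
\TC_r(B_k(\graf))\geq(r-2)\min\{\lfloor k/2\rfloor,m(\graf)\}+2(c_0+c_1)+c_2
\]
(the right side being $0$ if $k<2$). This is \cite[Thm.~1.2]{Knudsen23}, without its conditions on which vertices separate.
\end{remark}

\end{document}
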